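\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\DA}{\mathbb{A}}
\newcommand{\DB}{\mathbb{B}}

\begin{document}

\title{A short proof of interim stability under one-side signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allman, Ashlagi, Saberi and Yu determined when a random matching market
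clears if each applicant interviews only with the $d$ firms it signals.
They use message passing on local neighborhoods when signals are sparse, and
several earlier theorems on random stable matchings when signals are dense.
We prove their main theorem, with the same constants, by one elementary
argument for both regimes. We fix an applicant and let all of its favorite
firms truncate their lists just above it. If some stable matching gives the
applicant none of these firms, then deferred acceptance must still match
every one of them. When proposals are driven by Poisson clocks, this is a
coupon collector event. The only results on matchings that the proof needs
are the Gale--Shapley theorem and the rural hospital theorem.
\end{abstract}

\section{Introduction}

In labor markets such as the one for medical residents, a pair can be matched
only after an interview, and interviews are expensive. Signaling is a way to
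ration them: each applicant names a few employers, and only those pairs meet.
The danger is that two agents who never met will prefer each other to the
partners they are given. A matching with no such pair, and with no ordinary
blocking pair, is called \emph{interim stable}.

\citet{AASY} showed that in a large random market a few signals give interim
stability, provided the senders do not substantially outnumber the receivers.
The difficulty is that the conclusion concerns \emph{every} stable matching.
Applicant-proposing deferred acceptance (DA) is easy to analyze, but it finds
each applicant's best stable partner, and one has to control the worst. This
paper shows that applicant-proposing DA controls the worst partner too, if it
is run on a slightly altered market.

\subsection{Model overview}

There are $M$ applicants and $N$ firms, and $n=M+N$. Each agent has
independent pre-interview scores for the agents on the other side, and each
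applicant interviews with its $d$ highest-scoring firms. An interview adds an
independent shock to each party's score, which is nonnegative with
probability $p$. A stable matching is then chosen on the graph $H$ of
interviews. Signaling by firms is the same model with the sides exchanged.

\subsection{Contributions}

We give a new proof of the main theorem of \citet{AASY}.

\begin{theorem*}[Informal]
Under applicant signaling, the following hold with high probability.
\begin{itemize}
\item \emph{(Sparse regime)} Let $d\to\infty$ be at most polylogarithmic in
$n$, and let $p=\Omega(1)$.
 \begin{itemize}
 \item If $M\le(1+o(1))N$, every stable matching is interim stable once
 $o(n)$ agents are removed.
 \item If $(1+\Omega(1))N\le M=O(N)$ and pre-interview scores outweigh the
 shocks, none is.
 \end{itemize}
\item \emph{(Dense regime)} Let $d\ge C_0\log^2n/p$ for a large constant
$C_0$.
 \begin{itemize}
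 \item If $M<N$, every stable matching is interim stable.
 \item If $M=N$, the applicant-optimal stable matching is interim stable.
 \item If $M-N\to\infty$, then under the conditions of
 Theorem~\ref{thm:densefail} no stable matching is interim stable.
 \end{itemize}
\end{itemize}
\end{theorem*}

The precise statements are Theorems~\ref{thm:sparse}--\ref{thm:densefail}
below, which correspond to Theorems~1, 2, 4 and~5 in the arXiv version of
their paper. We also recover their refinements for vanishing $p$ and for a
common set of removed agents. We do not treat their extensions to both-side
signaling, correlated shocks, tiers or incentives.

The simplification is in the two positive results. The original sparse proof
develops a message-passing recursion on trees, analyzes its fixed point, and
transfers the outcome to $H$ by an exploration that accounts for cycles. The
original dense proof distinguishes three ranges of $M/N$. It relies on the
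threshold theorem of \citet{PS}, the total-rank theorem of \citet{AKL} and
the integral estimates of \citet{Pittel}. We use none of these. In their place
are a deterministic observation (Lemma~\ref{lem:trunc}) and a product bound
(Proposition~\ref{prop:main}). The dense theorem then follows from a binomial
tail estimate, and the sparse theorem from counting runs of $d$ rejections.

\subsection{Literature review}

\paragraph{Interviews and signaling.}
\citet{ACRS} and \citet{BGR} design interview schedules that reach interim
stability. The model and theorems considered here are due to \citet{AASY}.
We also take from them the reduction of interim stability to a bound on ranks
(Lemma~\ref{lem:rank}) and the deletion arguments that go with it. Their
proofs of the two negative results are already elementary. We follow those
proofs, merging the two and replacing degree estimates by an edge count.

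\paragraph{Truncation.}
Finding the stable partners of an agent by having it refuse proposals goes
back to \citet{KMP} and \citet{IM}. Truncation by several agents at once is
classical in the study of manipulation \citep{GSo}. The argument closest to
ours is that of \citet{CT}. They truncate the list of one long-side agent and
combine the rural hospital theorem with coupon collecting to bound the
expected rank of that agent's best stable partner. We instead truncate many
firms' lists, all at the same applicant. This gives an exponential tail bound
for that applicant's worst stable partner.

\paragraph{Proposal processes.}
The comparison of DA with a coupon collector who wastes repeated proposals is
due to \citet{Wilson} and \citet{Knuth}, and Poissonization is a standard way
to make the coupons independent. \citet{MPV} show that DA runs for a long
time when the long side proposes, because the receivers who rank a given
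proposer highly are unlikely all to find someone better quickly.
Proposition~\ref{prop:main}(i) is an estimate of this kind. The observation
that $d$ consecutive rejections exhaust some applicant's list is used by
\citet{KMQ} and \citet{PS}.

\subsection{Notation and paper organization}

Limits are taken as $n\to\infty$, and all parameters and distributions may
depend on $n$ unless they are called fixed. ``With high probability'' means
with probability $1-o(1)$. Logarithms are natural and $x_+=\max\{x,0\}$. For a
law $\mathbb D$ with distribution function $F_{\mathbb D}$, we put
$F_{\mathbb D}^{-1}(u)=\inf\{x:F_{\mathbb D}(x)\ge u\}$. Convolution is
written $*$.

Section~\ref{sec:model} gives the definitions, Section~\ref{sec:results} the
results, and Section~\ref{sec:sketch} an outline of the method. The complete
proofs are in Appendices~\ref{app:prelim}--\ref{app:proofs}.

\section{Model setup and key concepts}\label{sec:model}

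An applicant $a$ values a firm $j$ at $B_{a,j}$ before an interview and at
$B_{a,j}+A_{a,j}$ after one. Likewise $j$ values $a$ at $B_{j,a}$ before and
at $B_{j,a}+A_{j,a}$ after. Everyone prefers any partner to being unmatched.

\begin{assumption}[Scores]
All the variables $B_{a,j},B_{j,a},A_{a,j},A_{j,a}$ are independent. The
$B$'s have a common continuous law $\DB$. The shocks $A$ have a common law
$\DA$, and $p=\Prob\{A\ge0\}>0$.
\end{assumption}

The \emph{interview graph} $H$ joins each applicant $a$ to the $d\le N$ firms
with the largest $B_{a,j}$. \emph{Interim preferences} use the post-interview
value on the edges of $H$ and the pre-interview value elsewhere. Since $\DB$
and $\DA*\DB$ are continuous, there are almost surely no ties.

\begin{definition}[Stability and interim stability]
Let $\Phi$ be a matching contained in $H$. An applicant and a firm form an
\emph{interim blocking pair} if, under interim preferences, each prefers the
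other to its assignment in $\Phi$. We call $\Phi$ \emph{stable} if no edge of
$H$ is such a pair, and \emph{perfect interim stable} if there is no such
pair at all. A stable $\Phi$ is \emph{almost interim stable} if one can
remove $o(n)$ agents so that the restriction of $\Phi$ to the others is
perfect interim stable.
\end{definition}

\begin{definition}[Outweighing]
For $\kappa_1,\kappa_2>0$, pre-interview scores \emph{outweigh} the shocks in
the range $(\kappa_1,\kappa_2)$ if
\[
F_{\DA*\DB}^{-1}\Big(\frac{\kappa_1}{\kappa_1+1}\Big)
<F_{\DB}^{-1}\Big(\frac{\kappa_2}{\kappa_2+1}\Big).
\]
\end{definition}

\section{Main results and discussions}\label{sec:results}

\subsection{Markets with sparse signals}

The first theorem allows $d$ to grow arbitrarily slowly. Its upper bound on
$d$ is weaker than the polylogarithmic one in the original statement.

\begin{theorem}[Success with sparse signals]\label{thm:sparse}
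Let $M\le(1+o(1))N$, $d\to\infty$, $d\le N^{1/3}$ and $p=\Omega(1)$. With
high probability, all stable matchings on $H$ are almost interim stable.
\end{theorem}

\begin{remark}\label{rem:smallp}
Put $\varepsilon=((M-N)_++1)/N$. The conclusion holds more generally under
either of the conditions
\begin{gather}
d\le N^{1/3},\qquad p\sqrt d\to\infty,\qquad
p\log(1/\varepsilon)\to\infty; \label{eq:cond1}\\
M\le(1-\Omega(1))N,\qquad pd\to\infty. \label{eq:cond2}
\end{gather}
Condition \eqref{eq:cond1} contains the first two cases of Remark~1 of
\citet{AASY}, and \eqref{eq:cond2} contains the third.
\end{remark}

\begin{remark}\label{rem:common}
Under either condition, with high probability there is one set of $o(M)$
applicants whose removal leaves a market in which all stable matchings are
perfect interim stable.
\end{remark}

The conclusion can fail when the applicants are in linear excess.

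\begin{theorem}[Failure with sparse signals]\label{thm:sparsefail}
Let $(1+c)N\le M\le CN$ for fixed $c,C>0$, and let $d$ be at most
polylogarithmic in $n$. Suppose that pre-interview scores outweigh the shocks
in the range given by $\kappa_1=\lceil 2dM/N\rceil$ and
$\kappa_2=M-N-\kappa_1$. With high probability, no stable matching on $H$ is
almost interim stable.
\end{theorem}

\subsection{Markets with dense signals}

With more signals, nobody has to be removed. For $\delta=M/N\le1$ define
\[
\Lambda=\frac1\delta\,\log\frac1{1-\delta+\delta^2/N}.
\]

\begin{theorem}[Success with dense signals]\label{thm:dense}
Let $M\le N$, $M\to\infty$ and $d\ge(8\Lambda/p)\log M$.
\begin{itemize}
\item If $M<N$, then with high probability all stable matchings on $H$ are
perfect interim stable.
\item If $M=N$, then with high probability the applicant-optimal one is.
\end{itemize}
\end{theorem}

\begin{theorem}[Failure with dense signals]\label{thm:densefail}
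Let $N<M\le CN$ for a fixed $C>1$, and let $d\le N/(4C)$. Suppose that
pre-interview scores outweigh the shocks in the range given by
$\kappa_1=\max\{2dM/N,\log^2n\}$ and $\kappa_2=N-d-1$. Then the probability
that some stable matching on $H$ is perfect interim stable is at most
$e^{-(M-N)/12}+o(1)$.
\end{theorem}

\begin{remark}\label{rem:examples}
In Theorems~\ref{thm:sparsefail} and~\ref{thm:densefail}, the outweighing
condition holds for large $n$ if the shocks are zero. It also holds if $\DB$
is a fixed normal law, $\DA$ is a fixed bounded law, and $d\le n^\alpha$ for
a fixed $\alpha<1$.
\end{remark}

The theorems and remarks are proved in Appendix~\ref{app:proofs}.

\section{Proof sketch using simultaneous truncation}\label{sec:sketch}

Fix an applicant $a$ with $r$ nonnegative shocks among its interviews, so
that $r\approx pd$. Let $K$ be its $r$ favorite interviewed firms. If $a$ is
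matched in $K$, it wants no firm that it has not met.

\paragraph{Truncation at one applicant.}
Suppose some stable matching does not match $a$ in $K$. Then every firm in
$K$ has a partner it prefers to $a$. The matching remains stable if all these
firms refuse $a$ and everyone below $a$. By the rural hospital theorem, DA in
this truncated market also matches all of $K$.

\paragraph{Poisson clocks.}
Let proposals reach each firm at rate one. By time $t$, a firm in $K$ has
seen nobody better than $a$ with probability at least $1/(1+t)$, and the
clocks are independent. So DA matches all of $K$ by time $t$ with probability
at most $e^{-pd/(1+t)}$. It remains to bound the running time.

\paragraph{Running time.}
At time $t$, about $Ne^{-t}$ firms have had no proposal. If $M<N$, at least
$N-M$ firms end up unmatched, and none of them is in $K$. So DA stops by
about time $\log(N/(N-M))$, which gives the dense theorem. In the sparse
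regime, a run lasting for time $\Omega(d)$ contains $\Omega(N)$ stretches of
$d$ consecutive rejections. Each leaves an applicant unmatched, and this is
impossible when $M\le(1+o(1))N$ and nearly all firms are matched.

\section{Conclusion}

One run of applicant-proposing DA, on a market truncated at a single
applicant, bounds that applicant's rank in all stable matchings. This is
enough for one-side signaling in both regimes. The argument uses the fact
that an applicant's next proposal goes to a uniformly random new firm, which
values it independently of the past. Under both-side signaling, a firm's
value depends on who sent the signal. We leave open whether the method can be
adapted to that case.

\appendix

\section{Preliminary facts}\label{app:prelim}

\subsection{Facts on stable matchings}

Both facts hold on any finite bipartite graph in which every agent strictly
ranks its neighbors.

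\begin{fact}[\citealp{GS,MW}]\label{fact:DA}
Applicant-proposing DA, with proposals made one at a time in any order,
returns the applicant-optimal stable matching.
\end{fact}

\begin{fact}[Rural hospital theorem; \citealp{Roth}]\label{fact:rural}
All stable matchings match the same set of agents.
\end{fact}

\subsection{From scores to lists}

The \emph{list} of an applicant $a$ consists of its $d$ neighbors in $H$, in
decreasing order of post-interview value. Let $r_a$ be the number of these
firms with $A_{a,j}\ge0$, and let $K_a$ be the set of the first $r_a$ firms
on the list. The \emph{cost} of $a$ to a firm $j$ is
$Y_{j,a}=1-F_{\DA*\DB}(B_{j,a}+A_{j,a})$. A firm prefers neighbors of lower
cost.

\begin{lemma}\label{lem:law}
The lists, the numbers $r_a$ and the costs are mutually independent. Each
list is a uniformly random sequence of $d$ distinct firms, each $r_a$ is
$\mathrm{Bin}(d,p)$, and each cost is uniform on $[0,1]$.
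\end{lemma}

\begin{proof}
Different agents have independent scores. The costs are independent and
uniform because $\DA*\DB$ is continuous. The neighbors of $a$ are chosen
independently of its shocks, so $r_a$ is binomial. Relabeling the firms in
$(B_{a,j},A_{a,j})_j$ preserves the law of this array and the value of $r_a$,
and it relabels the list. Hence the list is uniform given $r_a$.
\end{proof}

\begin{lemma}\label{lem:rank}
If a stable matching on $H$ matches $a$ in $K_a$, then $a$ is in no interim
blocking pair of that matching.
\end{lemma}

\begin{proof}
If $j$ is a neighbor of $a$ with $A_{a,j}\ge0$ and $j'$ is not a neighbor,
then $B_{a,j}+A_{a,j}\ge B_{a,j}>B_{a,j'}$. So at least $r_a$ firms on the
list are preferred to all non-neighbors, and therefore the first $r_a$ are.
Neighbors do not block, by stability.
\end{proof}

We say that $a$ is \emph{at risk} if some stable matching on $H$ does not
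match it in $K_a$.

\section{Stability analysis via simultaneous truncation}\label{app:core}

Throughout this appendix, fix an applicant $a$ and write $K=K_a$.

\subsection{Truncation at one applicant}

Let $H^K$ be obtained from $H$ by deleting every edge $(a',j)$ with $j\in K$
and $Y_{j,a'}\ge Y_{j,a}$. This includes the edges from $a$ to $K$.

\begin{lemma}\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item[(i)] If $a$ is at risk, then DA on $H^K$ matches every firm in $K$.
\item[(ii)] If the applicant-optimal stable matching on $H$ does not match
$a$ in $K$, then DA on $H^K-a$ matches every firm in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Phi$ be a stable matching that does not match $a$ in $K$. Then $a$
prefers every $j\in K$ to its assignment, so every $j\in K$ has a partner of
cost less than $Y_{j,a}$. Thus $\Phi$ is contained in the subgraph $H^K$, and
so it is stable on $H^K$. It matches all of $K$. By Facts~\ref{fact:DA}
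and~\ref{fact:rural}, so does DA on $H^K$.

(ii) Let $H_1$ be $H$ without the edges from $a$ to firms outside $K$. In DA
on $H$, all of $K$ rejects $a$, and up to that moment DA on $H_1$ runs
identically. So DA on $H_1$ returns a stable matching in which $a$ is
unmatched. As in (i), it gives every $j\in K$ a partner of cost less than
$Y_{j,a}$. It is therefore contained in the subgraph $H^K-a$ of $H_1$, and we
conclude as before.
\end{proof}

\subsection{Deferred acceptance with Poisson clocks}

We now generate DA on $H^K$ or on $H^K-a$, revealing lists and costs only as
they are needed. Let $m$ be the number of applicants, which is $M$ or $M-1$
respectively.

First reveal $K$ and the costs $Y_{j,a}$ for $j\in K$. Each firm has a
\emph{bar}, which starts at $Y_{j,a}$ if $j\in K$ and at $1$ otherwise. If
$a$ is present, it starts out as having been rejected by all of $K$. An
applicant is \emph{exhausted} once $d$ firms have rejected it, and
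\emph{active} if it is neither exhausted nor held by a firm.

Give each firm an independent Poisson clock of rate one. Every ring carries
an independent \emph{mark}, uniform on $(0,1)$. When $j$ rings with mark $y$,
let $a'$ be the active applicant of smallest index.
\begin{itemize}
\item If $j$ has already rejected $a'$, the ring is \emph{skipped}.
\item Otherwise $a'$ proposes to $j$ at cost $y$. If $y$ is below the bar of
$j$, then $j$ holds $a'$, rejects any applicant it held before, and lowers
its bar to $y$. If not, $j$ rejects $a'$.
\end{itemize}
The run ends at the first time $\tau$ at which no applicant is active. The
clocks go on ringing after $\tau$, with no effect.

Given the past, the next ring that is not skipped is at a uniformly random
firm among those that have not rejected $a'$, and it has an independent
uniform mark. By Lemma~\ref{lem:law}, this is the conditional law of the next
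firm on the list of $a'$ and of the cost of $a'$ there. Proposals along
deleted edges are always rejected, because of the initial bars. So the run
has the law of DA on the truncated market.

Let $\cE$ be the event that the run ends with all of $K$ matched. Let $X$ be
the number of applicants that end exhausted, that is, unmatched. Let $V_t$ be
the number of firms that have not rung by time $t$, so that
$V_t\sim\mathrm{Bin}(N,e^{-t})$.

\begin{proposition}\label{prop:main}
For every $t>0$:
\begin{enumerate}
\item[(i)] $\Prob\{\cE,\ \tau\le t\}\le\exp\big(-pd/(1+t)\big)$;
\item[(ii)] on the event $\cE\cap\{\tau>t\}$, we have $0\le X\le m-N+V_t$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:master}
\Prob\{\cE\}\le\exp\Big(-\frac{pd}{1+t}\Big)+\Prob\{V_t\ge N-m\}.
\end{equation}
\end{proposition}

\begin{proof}
(i) A firm $j\in K$ can be matched by time $t$ only if it has had a ring with
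mark below $Y_{j,a}$ by then. Given $K$, these events are independent, since
each depends only on $Y_{j,a}$ and the clock of $j$. Each fails with
probability
\[
h=\int_0^1e^{-ty}\,dy=\frac{1-e^{-t}}{t}\ge\frac1{1+t},
\]
where the inequality is equivalent to $e^t\ge1+t$. Since
$|K|\sim\mathrm{Bin}(d,p)$, they all occur with probability
$\E(1-h)^{|K|}=(1-ph)^d\le e^{-pd/(1+t)}$.

(ii) If a firm outside $K$ first rings before $\tau$, that ring is not
skipped and its proposal is accepted. The firm stays matched from then on. On
$\cE$, the firms in $K$ end up matched as well. So on $\cE\cap\{\tau>t\}$
every firm that has rung by time $t$ ends up matched, and $m-X\ge N-V_t$.
\end{proof}

\subsection{Long runs exhaust many applicants}

Inequality \eqref{eq:master} uses only $X\ge0$, and it is all that the dense
regime needs. For sparse signals in a nearly balanced market we use a lower
bound on $X$.

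\begin{proposition}\label{prop:long}
Assume \eqref{eq:cond1}. Fix $g\ge1$ and put $t=pd/g$. The run on $H^K$
satisfies
\[
\Prob\{\cE,\ \tau>3t\}\le 2/g+o(1).
\]
\end{proposition}

\begin{proof}
Note that $t\to\infty$ and $dt^2\le d^3\le N$. We take $n$ large throughout.

\emph{Step 1: the bars are low at time $t$.}
Let $W_j$ be the smallest mark at $j$ up to time $t$, except that $W_j=1$ if
by then $j$ has not rung or has had a ring skipped. If $\tau>t$, the bar of
$j$ is at most $W_j$ from time $t$ on. The smallest mark, taken to be $1$ if
there is none, has mean $\int_0^1e^{-ty}dy\le1/t$. An active applicant has
fewer than $d$ rejections, so skips occur at total rate less than $d$. Hence
\[
\E\sum_jW_j\le N/t+dt\le2N/t .
\]
By Markov's inequality, with probability at least $1-2/g$ we have
\begin{equation}\label{eq:low}
\frac1N\sum_jW_j\le\frac gt .
\end{equation}

\emph{Step 2: a barren block exhausts an applicant.}
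Cut the rings after time $t$ into consecutive blocks of $d$ rings. Call a
block \emph{barren} if its rings are at $d$ distinct firms and each ring, at
$j$ say, has mark at least $W_j$. Consider a barren block that ends before
$\tau$. No proposal is accepted during it. If nobody became exhausted during
it, one active applicant would receive all $d$ rings. That applicant would
then have been rejected by $d$ distinct firms, during the block or earlier,
which is a contradiction. So $X$ is at least the number of barren blocks that
end before $\tau$.

\emph{Step 3: many blocks are barren.}
Condition on a history up to time $t$ that satisfies \eqref{eq:low}. Later
rings are at independent uniform firms and have independent uniform marks.
So the blocks are barren independently, each with probability at least
\[
\Big(1-\frac gt-\frac dN\Big)^d\ge\Big(1-\frac{2g}t\Big)^d
\ge e^{-4gd/t}=e^{-4g^2/p}.
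\]
Take the first $k=\lfloor tN/d\rfloor$ blocks, and note that
$k\ge pN/(2g)\ge Ne^{-2g/p}$. The number of barren ones among them is
binomial with mean at least $\nu=Ne^{-6g^2/p}$. By \eqref{eq:cond1},
\begin{equation}\label{eq:nu}
\frac{\varepsilon N}{\nu}=e^{-(p\log(1/\varepsilon)-6g^2)/p}\to0,
\qquad
\frac{\E V_t}{\nu}=e^{-(p^2d/g-6g^2)/p}\to0 .
\end{equation}
Since $\varepsilon N\ge1$, we have $\nu\to\infty$. By Chebyshev's inequality,
at least $\nu/2$ of the $k$ blocks are barren, with conditional probability
at least $1-4/\nu$.

Now drop the conditioning. The $k$ blocks contain at most $tN$ rings, and the
number of rings in $(t,3t]$ is Poisson with mean $2tN$. So with high
probability all $k$ blocks end by time $3t$. Also, by \eqref{eq:nu} and
Markov's inequality, $M-N+V_t<\nu/2$ with high probability. Therefore,
outside an event of probability $2/g+o(1)$, the inequality $\tau>3t$ implies
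\[
X\ge\nu/2>M-N+V_t .
\]
By Proposition~\ref{prop:main}(ii), this excludes $\cE$.
\end{proof}

\section{Analysis for one-side signaling}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:sparse} and
Remarks~\ref{rem:smallp} and~\ref{rem:common}}

The hypotheses of Theorem~\ref{thm:sparse} imply \eqref{eq:cond1}. Consider
the run on $H^K$. Under \eqref{eq:cond1}, Proposition~\ref{prop:main}(i) at
time $3pd/g$ and Proposition~\ref{prop:long} give
\[
\limsup\Prob\{\cE\}\le e^{-g/3}+2/g\qquad\text{for every fixed }g\ge1,
\]
so $\Prob\{\cE\}\to0$. Under \eqref{eq:cond2}, take $t=\sqrt{pd}$ in
\eqref{eq:master}. Markov's inequality bounds the last term by
$Ne^{-t}/(N-M)$, so again $\Prob\{\cE\}\to0$.

By Lemma~\ref{lem:trunc}(i), the expected number of applicants at risk is at
most $M\Prob\{\cE\}=o(M)$. So with high probability there are $o(M)$ of them.
Given any stable matching, remove these applicants and their partners. The
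other agents keep their assignments, and by Lemma~\ref{lem:rank} no remaining
applicant is in an interim blocking pair. This proves
Theorem~\ref{thm:sparse} and Remark~\ref{rem:smallp}.

For Remark~\ref{rem:common} alone we use one more classical fact
\citep{Crawford}: deleting applicants leaves each remaining applicant weakly
better off in the firm-optimal stable matching, which is its worst stable
matching. Remove only the applicants at risk. Then every stable matching of
the smaller market matches each remaining $a$ in $K_a$, and the proof of
Lemma~\ref{lem:rank} applies. \qed

\subsection{Proof of Theorem~\ref{thm:dense}}

Use the run on $H^K$ if $M<N$ and the run on $H^K-a$ if $M=N$. In both cases
$s=N-m$ equals $\max\{N-M,1\}$. By Lemmas~\ref{lem:rank}
and~\ref{lem:trunc} and a union bound over applicants, the conclusion fails
with probability at most $M\Prob\{\cE\}$.

Assume $N\ge20$. The inequality $\log\frac1{1-x}\ge x$ gives
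$\Lambda\ge1-1/N\ge0.95$. Since $1-\delta+\delta^2/N\le2s/N$, we also have
$e^\Lambda\ge e^{\delta\Lambda}\ge N/(2s)$. As $\log(2e)<1.7\le1.8\Lambda$,
\[
\beta:=eN/s\le2e\cdot e^\Lambda\le e^{2.8\Lambda}.
\]
Take $t=6\Lambda$, so that $1+t\le7.1\Lambda$ and $e^{-t}\le\beta^{-15/7}$.
Then
\[
\Prob\{V_t\ge s\}\le\binom Ns e^{-ts}\le(\beta e^{-t})^s
\le\beta^{-8s/7}\le N^{-8/7}.
\]
The last step holds because $(eN/x)^x$ increases on $[1,N]$, so that
$\beta^s\ge N$. Now \eqref{eq:master} gives
\begin{equation}\label{eq:dense}
M\Prob\{\cE\}\le M\exp\Big(-\frac{pd}{7.1\Lambda}\Big)+N^{-1/7}.
\end{equation}
If $pd\ge8\Lambda\log M$, the first term is at most $M^{1-8/7.1}\to0$. \qed

\medskip
We have $\Lambda\le2$ for $\delta\le1/2$ and $\Lambda\le2\log(4N)$ for
$\delta\ge1/2$. So \eqref{eq:dense} also tends to zero whenever
$d\ge C_0\log^2n/p$, as in the informal statement, even if $M$ is bounded.

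\subsection{Proof of Theorems~\ref{thm:sparsefail} and~\ref{thm:densefail}}

In both theorems $\kappa_1\ge2dM/N$. Put
$\theta=F_{\DA*\DB}^{-1}(\kappa_1/(\kappa_1+1))$. By the definition of
quantiles and the outweighing condition,
\[
\Prob\{A+B>\theta\}\le\frac1{\kappa_1+1},
\qquad
\Prob\{B>\theta\}\ge\frac1{\kappa_2+1}.
\]
Among the $Md$ edges of $H$, the number with $B_{j,a}+A_{j,a}>\theta$ is
binomial with mean at most $N/2$. By Chebyshev's inequality it is at most
$2N/3$ with high probability. In that case the set $Q$ of firms that meet no
such edge has $|Q|\ge N/3$. By Fact~\ref{fact:rural}, all stable matchings
have the same set $U$ of unmatched applicants, and $|U|\ge M-N$.

Condition on all applicants' scores and on the firms' scores along the edges
of $H$, and suppose $|Q|\ge N/3$. These data determine $U$ and $Q$. Call a
pair $(a,j)\in U\times Q$ outside $H$ a \emph{witness} if $B_{j,a}>\theta$.
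Such pairs are witnesses independently, each with probability at least
$1/(\kappa_2+1)$. A witness is an interim blocking pair of every stable
matching, because $a$ is unmatched and $j$ prefers $a$ to all its neighbors.
It remains one when other agents are removed.

\paragraph{Dense signals.}
Here $\kappa_2+1\le N$, and each $a\in U$ has at least $N/3-d\ge N/12$
non-neighbors in $Q$. The probability that there is no witness is at most
$(1-1/N)^{(M-N)N/12}\le e^{-(M-N)/12}$. This proves
Theorem~\ref{thm:densefail}.

\paragraph{Sparse signals.}
Here $\kappa_2+1\le CN$. Go through $\min\{M-N,\lfloor N/6\rfloor\}=\Omega(N)$
applicants of $U$ in turn. For each, choose a witness whose firm has not been
chosen before, if there is one. For large $n$, every step examines at least
$N/3-N/6-d\ge N/12$ new pairs. So it succeeds with conditional probability at
least $1-e^{-1/(12C)}$. By comparison with a binomial variable, we find
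$\Omega(N)$ disjoint witnesses with high probability. To make any stable
matching perfect interim stable, one must remove an agent from each of them.
Since $N=\Theta(n)$, this proves Theorem~\ref{thm:sparsefail}. \qed

\subsection{Proof of Remark~\ref{rem:examples}}

In both theorems $\kappa_2=\Theta(n)$, and $\kappa_1<\kappa_2$ for large $n$.
Since $\DB$ is continuous, $F_\DB^{-1}$ is strictly increasing, and this
settles the case of zero shocks. In the second case, let $\DB$ have variance
$\sigma^2$ and let the shocks be at most $L$. Then
$F_{\DA*\DB}^{-1}\le F_\DB^{-1}+L$, and
$F_\DB^{-1}(\kappa/(\kappa+1))=(1+o(1))\sigma\sqrt{2\log\kappa}$ as
$\kappa\to\infty$. For large $n$ we have $\kappa_1\le n^{\alpha'}$ with a
fixed $\alpha'\in(0,1)$. So the quantile of $\DB$ for $\kappa_2$ exceeds that
for $\kappa_1$ by $\Omega(\sqrt{\log n})$, which is eventually more than $L$.
\qed

\end{document}
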